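\documentclass[11pt,letterpaper]{article}

\usepackage{fullpage}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\shift}{shift}
\newcommand{\Test}{\textnormal{\textsc{Test}}}

\title{A Short Proof that Edit Distance\\ Can Be Approximated in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Andoni and Onak that the edit
distance of two length-$n$ strings can be approximated within a factor
of $2^{O(\sqrt{\log n\log\log n})}$ in near-linear time. The algorithm
is a single recursive yes/no test, a stripped-down form of a recursion
of Goldenberg, Kociumaka, Krauthgamer, and Saha. It takes
$O(n\log^{3/2}n)$ time and needs no embedding, precision sampling,
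dynamic programming, or data structure. The analysis consists of three
lemmas, each proved by a few lines of induction.
\end{abstract}

\section{Introduction}

The \emph{edit distance} $\ed(x,y)$ counts the fewest single-symbol
insertions, deletions, and substitutions that turn a string $x$ into a
string $y$~\cite{Lev65}. It is the standard way to compare texts and
biological sequences. For strings of length $n$, dynamic programming
finds it in $O(n^2)$ time~\cite{WF74}, and the exponent cannot be
lowered unless the Strong Exponential Time Hypothesis
fails~\cite{BI18}. A near-linear algorithm should therefore settle for
an approximation. This paper asks how little is needed to obtain a
sub-polynomial one.

\paragraph{Prior results and their proofs.}
The first near-linear algorithms had polynomial approximation factors:
$\sqrt n$~\cite{LMS98}, $n^{3/7}$~\cite{BJKK04}, and
$n^{1/3+o(1)}$~\cite{BES06}. Andoni and Onak~\cite{AO12} then gave a
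randomized algorithm for binary strings with factor
$2^{O(\sqrt{\log n\log\log n})}$ and running time
$n\cdot 2^{O(\sqrt{\log n\log\log n})}$. Their proof builds on the
Ostrovsky--Rabani embedding~\cite{OR07}, and passes through Earth-Mover
Distance, Cauchy projections, tree metrics, and Bourgain's embedding.

A second proof comes from the work of Andoni, Krauthgamer, and
Onak~\cite{AKO10}, which also gives factor $(\log n)^{O(1/\epsilon)}$ in
time $n^{1+\epsilon}$. Bringmann, Cassis, Fischer, and
Nakos~\cite{BCFN22a,BCFN22b} simplified it considerably. This proof
replaces edit distance by a recursively defined tree distance, which is
evaluated by dynamic programming over shifts. Each subproblem gets a
random additive tolerance, and the estimates are recombined by the
Precision Sampling Lemma.

A third route, and the closest to ours, comes from sublinear-time
algorithms. Batu et al.~\cite{BEK03} introduced the idea of recursing on
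sampled blocks with coarsely rounded shifts. Goldenberg, Kociumaka,
Krauthgamer, and Saha~\cite{GKKS22} sample blocks of all lengths at
once, and alternate between two gap problems, each of which they reduce
to the other. As they remark, their method extends to sub-polynomial
gaps. We review it in Section~\ref{sec:overview}.

\paragraph{Our result.}
We give a short, self-contained proof of the following statement, which
contains the main theorem of~\cite{AO12}.

\begin{theorem}
\label{thm:main}
There is a randomized algorithm that, given $x,y\in\Sigma^n$, runs in
$O(n\log^{3/2}n)$ time and outputs a number $D$ such that, with high
probability,
$$
\ed(x,y)\le D\le 2^{O(\sqrt{\log n\log\log n})}\cdot\ed(x,y).
$$
\end{theorem}

The alphabet is arbitrary, and the time bound holds on every execution.
That bound is smaller than the one in~\cite{AO12}, but in view
of~\cite{GKKS22} we claim novelty only for the proof. The sublinear-time
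application in~\cite{AO12} uses the main theorem as a black box, so it
carries over. The pattern matching application there uses an embedding
of all substrings, which we do not construct.

\subsection{Preliminaries and Notation}

Logarithms are in base 2, $[n]=\{1,\ldots,n\}$, and $n$ is larger than a
suitable constant. \emph{With high probability} means with probability
$1-n^{-c}$ for any desired constant $c$. We work on a RAM with
$O(\log n)$-bit words. Two symbols can be tested for equality in constant
time, and a coin of bias $1/m$, for an integer $m=n^{O(1)}$, can be tossed
in expected constant time.

\paragraph{Shifts.}
Extend $y$ to all integer positions by padding it with any fixed symbol.
For an interval $I\subseteq[n]$ and an integer $s$, let $x[I]$ and
$y[I+s]$ be the substrings at positions $I$ and $I+s$, and write
$$
\ed_s(I)=\ed(x[I],y[I+s]).
$$
Thus $\ed_0([n])=\ed(x,y)$ and $\ed_s(I)\le|I|$. If $I$ is cut into two
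intervals $I'$ and $I''$, we may edit them separately, so
\begin{equation}
\label{eqn:subadd}
\ed_s(I)\le\ed_s(I')+\ed_s(I'').
\end{equation}
Sliding a window of $y$ by one position takes one deletion and one
insertion, so
\begin{equation}
\label{eqn:slide}
\ed_{s'}(I)\ge\ed_s(I)-2|s-s'|.
\end{equation}

\paragraph{Blocks.}
The \emph{blocks} are the intervals obtained from $[n]$ by repeated
halving. That is, $[n]$ is a block, and a block of length $m\ge2$ is cut
into two blocks of lengths $\lceil m/2\rceil$ and $\lfloor m/2\rfloor$,
its \emph{halves}. A block $I$ contains $2|I|-1$ blocks, counting itself.
Every position lies in at most $\ell=\lceil\log n\rceil+1$ blocks.

\subsection{Techniques}

Fix a base $b$. At level $d$, our test receives a block of $x$ and a
guess, accurate to about $b^d$, of how far this block is displaced in
$y$. It selects each sub-block with probability somewhat below $1/b$.
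Every selected sub-block must pass the test at level $d-1$ for at least
one of $2b+1$ finer guesses. Level $0$ checks equality. The sampling
pays for the branching, so the expected time is linear. A block at large
distance has many sub-blocks at fairly large distance, and one of them
is caught. Up to this point, the ideas are those of~\cite{GKKS22}.

The simplification is in showing that close strings pass. As
in~\cite{AKO10}, we follow one optimal alignment through the entire
recursion. We prove that whenever the guess is within $b^d/2$ of the
displacement in this alignment,
\begin{equation}
\label{eqn:invariant}
\Pr[\text{the test rejects}]\le
\frac{2\cdot(\text{number of edits the alignment makes in the block})}{b^d}.
\end{equation}
The right-hand side is additive over disjoint blocks. Going down a level
multiplies it by $b$, and the sampling pays for this factor too. The
induction step is therefore one union bound. It is essential that the
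error of the guess appears only in the hypothesis. If it were counted
among the edits, every selected block could contribute a constant to the
union bound.

\subsection{Recent Work}

Much better approximations are now known, with far longer proofs. A
constant factor was achieved in strongly subquadratic time by
Chakraborty et al.~\cite{CDGKS20}, and in time $n^{1+\epsilon}$ by Andoni
and Nosatzki~\cite{AN20}. Mao and Rubinstein~\cite{MR26} obtain factor
$1+\epsilon$ in time $n^2/2^{\log^{\Omega(1)}n}$, and a preprint of
OpenAI~\cite{Ope26} gives factor $1+\epsilon$ in expected time
$n^{1+o(1)}$. The last algorithm refines an initial sub-polynomial
approximation, which it derives from the tree distance and precision
sampling. We use none of these results.

\section{Short Overview of the Recursion of Goldenberg et al.}
\label{sec:overview}

This section serves only as a comparison, and the proof does not depend
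on it.

The recursion of~\cite[Section~4]{GKKS22} (see
also~\cite[Section~5.3]{KNW24}) involves two promise problems. The
\emph{gap} problem is to tell small edit distance from large. The
\emph{shifted gap} problem asks the same after one string has been moved
by the best shift in a given range. A randomized reduction takes the
first problem to the second by sampling blocks of all lengths. It rests
on a lemma saying that distant strings have many distant blocks. A
deterministic reduction takes the second problem back to the first by
trying rounded shifts.

Working with promise problems has three costs. First, even for close
strings, some blocks hold more than their share of the edits and break
the promise of the recursive call. These blocks need a counting argument
of their own, and the acceptance rule must allow for them. Second, there
are many recursive calls, so their error probability must be reduced by
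repetition in every round. Third, rounding errors count as edits and
the gap narrows from round to round, so the thresholds must be reset and
the conditions of both reductions checked each time.

Inequality~\eqref{eqn:invariant} removes all three. It holds however many
edits a block contains, its error terms can be summed without any
repetition, and it has the same form at every level. What remains is
one procedure, with one sampling rate. We keep the lemma on distant
blocks, and prove it in three lines within Lemma~\ref{lem:far}.

\section{Proof of the Main Theorem}

Recall that $\ell=\lceil\log n\rceil+1$, and set
$$
b=2^{\lceil\sqrt{\log n\log\log n}\,\rceil},\qquad
p=\frac{1}{6b\ell},\qquad
B=75b\ell^2,\qquad
h=\lceil\log_b(16n)\rceil.
$$
For a block $I$, an integer $s$, and a level $d\in\{0,\ldots,h\}$, the
procedure $\Test(I,s,d)$ is as follows. Every call uses fresh randomness.

\begin{center}
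\fbox{\begin{minipage}{0.92\textwidth}
$\Test(I,s,d)$:
\begin{enumerate}
\item If $d=0$, accept if $x[I]=y[I+s]$, and reject otherwise.
\item If $d\ge1$, select each block $J\subseteq I$ independently with
probability $p$. For each selected $J$, call
$\Test(J,\,s+jb^{d-1},\,d-1)$ for $j=-b,\ldots,b$. Say that $J$
\emph{fails} if it is selected and all these calls reject. Accept if no
block fails, and reject otherwise.
\end{enumerate}
\end{minipage}}
\end{center}

The next theorem collects what we need to know about the test.

\begin{theorem}
\label{thm:test}
For every $d\in\{0,\ldots,h\}$, the call $\Test([n],0,d)$
\begin{enumerate}
\item[(a)] takes $O(n)$ expected time;
\item[(b)] rejects with probability at most $2\ed(x,y)/b^d$;
\item[(c)] accepts with probability at most $1/n^2$ if $\ed(x,y)\ge bB^d$.
\end{enumerate}
\end{theorem}

We first deduce the main theorem, by trying all levels.

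\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $x=y$, output $0$. Otherwise let $k=\ed(x,y)\in[n]$. A \emph{trial}
runs $\Test([n],0,d)$ for $d=0,\ldots,h$ and returns $bB^d$ for the least
$d$ that accepts, or $n$ if there is none.

Let $d^*$ be the least integer with $b^{d^*}\ge16k$. Then $d^*\le h$ and
$b^{d^*}<16bk$. By (b) and (c), except with probability
$1/8+(h+1)/n^2$, level $d^*$ accepts and every level $d$ with $bB^d\le k$
rejects. In that case the trial returns a value between $k$ and
$$
bB^{d^*}\le16b^2(75\ell^2)^h\cdot k=2^{O(\sqrt{\log n\log\log n})}\cdot k,
$$
where we used $h=O(\sqrt{\log n/\log\log n})$.

By (a), the expected time of a trial is at most some $T=O(nh)$. Stop any
trial that exceeds $8T$ steps, and let it return $n$. By Markov's
inequality, a trial now misses the above range with probability at most
$1/4+(h+1)/n^2\le1/3$. Output the median of $O(\log n)$ independent
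trials. It lies in the range with high probability by the Chernoff
bound, and the total time is $O(nh\log n)=O(n\log^{3/2}n)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:test}}

We prove each of the three parts for all blocks $I$, by induction on $d$.

\subsubsection{Running time}

\begin{lemma}
\label{lem:time}
$\Test(I,s,d)$ takes $O(|I|)$ expected time, uniformly in $s$ and $d$.
\end{lemma}

\begin{proof}
Outside its recursive calls, the test compares $|I|$ symbols or tosses
$2|I|-1$ coins. Let $c|I|$ bound the expected time for this, including
the constant overhead of being called. We claim that the total is at
most $2c|I|$. This is clear for $d=0$. For $d\ge1$, since each position
lies in at most $\ell$ blocks, the total is at most
\[
c|I|+\sum_{J\subseteq I}p\,(2b+1)\cdot2c|J|
\le c|I|+3pb\ell\cdot2c|I|=2c|I|.\qedhere
\]
\end{proof}

\subsubsection{Close strings are accepted}

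Fix an optimal alignment of $x$ and $y$. It cuts $y$ into possibly empty
pieces $y=z_1z_2\cdots z_n$ with $\sum_i\ed(x_i,z_i)=\ed(x,y)$. Here $z_i$
is what the symbol $x_i$ becomes, together with the symbols inserted
right after it, and insertions before $x_1$ go to $z_1$. For a block $I$,
define
$$
\cost(I)=\sum_{i\in I}\ed(x_i,z_i),\qquad
\shift(I)=\sum_{i<\min I}(|z_i|-1).
$$
The pieces $z_i$ with $i\in I$ start at position $\min I+\shift(I)$ of
$y$. Hence $\cost(I)=0$ implies $x[I]=y[I+\shift(I)]$. Also
$\big||z_i|-1\big|\le\ed(x_i,z_i)$, and so
\begin{equation}
\label{eqn:drift}
|\shift(J)-\shift(I)|\le\cost(I)\qquad\text{for every block }J\subseteq I.
\end{equation}

\begin{lemma}
\label{lem:close}
If $|s-\shift(I)|\le b^d/2$, then $\Test(I,s,d)$ rejects with probability
at most $2\cost(I)/b^d$.
\end{lemma}

\begin{proof}
We may assume $\cost(I)<b^d/2$, since otherwise the bound is at least
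$1$. If $d=0$, integrality gives $s=\shift(I)$ and $\cost(I)=0$, so the
test accepts.

Let $d\ge1$, and let $J\subseteq I$ be a block. By~\eqref{eqn:drift} we
have $|s-\shift(J)|<b^d$. So one of the values $s+jb^{d-1}$ with
$|j|\le b$ is within $b^{d-1}/2$ of $\shift(J)$. The block $J$ fails only
if it is selected and the call with this value rejects. By induction and
the union bound, some block fails with probability at most
\[
\sum_{J\subseteq I}p\cdot\frac{2\cost(J)}{b^{d-1}}
\le pb\ell\cdot\frac{2\cost(I)}{b^d}
\le\frac{2\cost(I)}{b^d}.\qedhere
\]
\end{proof}

\subsubsection{Distant strings are rejected}

\begin{lemma}
\label{lem:far}
If $\ed_s(I)\ge bB^d$, then $\Test(I,s,d)$ accepts with probability at
most $1/n^2$.
\end{lemma}

\begin{proof}
If $d=0$, the two substrings differ and the test rejects. Let $d\ge1$ and
$\tau=3bB^{d-1}$. Call a block $J$ \emph{heavy} if $\ed_s(J)\ge\tau$.

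Following~\cite{GKKS22}, we claim that every block $J$ contains at least
$\ed_s(J)/\tau-1$ heavy blocks. If $J$ is not heavy, this number is
negative. If $J$ is heavy, then $|J|\ge\tau>1$, so $J$ has halves $J'$
and $J''$. By induction on the length and by~\eqref{eqn:subadd}, the
number of heavy blocks in $J$ is then at least
$$
1+\Big(\frac{\ed_s(J')}{\tau}-1\Big)+\Big(\frac{\ed_s(J'')}{\tau}-1\Big)
\ge\frac{\ed_s(J)}{\tau}-1.
$$
In particular, $I$ contains at least $B/3-1\ge24b\ell^2$ heavy blocks.

Suppose a heavy block $J$ is selected. Each shift $s'$ tried for it has
$|s'-s|\le b^d\le bB^{d-1}$, so $\ed_{s'}(J)\ge bB^{d-1}$
by~\eqref{eqn:slide}. By induction on $d$, all its calls reject with
probability at least $1-(2b+1)/n^2\ge1/2$. Thus every heavy block in $I$
fails with probability at least $p/2$. Distinct blocks use disjoint
random choices, so they fail independently, and the test accepts with
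probability at most
\[
(1-p/2)^{24b\ell^2}\le\exp(-2\ell)\le1/n^2.\qedhere
\]
\end{proof}

\subsubsection{Completing the proof of Theorem~\ref{thm:test}}

Take $I=[n]$ and $s=0$. Then $\shift(I)=0$ and
$\cost(I)=\ed_0(I)=\ed(x,y)$, so Lemmas~\ref{lem:time}, \ref{lem:close},
and~\ref{lem:far} give (a), (b), and (c), respectively.\qed

\end{document}
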